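\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\parag}[1]{\medskip\noindent{\bf #1} }

\begin{document}

\title{A Short Proof that Progression-Free Sets in $C_8^n$\\ Have Size at Most $7^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite abelian group $G$, write $r_3(G)$ for the maximum size of a subset of $G$ containing no three distinct elements in arithmetic progression. The Croot--Lev--Pach theorem bounds $r_3(C_8^n)$ by about $(7.22)^n$, and Petrov and Pohoata lowered this to $(7.09)^n$. We give a short, self-contained proof of their theorem, based on a single estimate for the rank of a diagonal matrix. The proof yields the stronger bound $r_3(C_8^n)\leqslant 7^n$.
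\end{abstract}

\section{Introduction}

Let $G$ be a finite abelian group, written additively, and let $C_m=\mathbb{Z}/m\mathbb{Z}$. Call $A\subset G$ \emph{progression-free} if $a+a'=2b$ has no solution in three distinct elements of $A$. We denote the maximum size of such a set by $r_3(G)$.

For cyclic groups, the study of $r_3(G)$ goes back to the upper bound of Roth \cite{Roth} and the construction of Behrend \cite{Behrend}, which shows that $r_3(C_n)=n^{1-o(1)}$. High powers of a fixed group behave differently. Croot, Lev and Pach \cite{CLP} used the polynomial method to prove that
$$r_3(C_4^n)\leqslant \kappa_4^n,\qquad \kappa_4=\min_{x>0}x^{-1}(1+x+x^2+x^3)\approx 3.61,$$
where this form of the constant is taken from \cite{PP}. Ellenberg and Gijswijt \cite{EG} then obtained an exponential saving in $C_p^n$ for every odd prime $p$, and their result was extended to odd prime powers in \cite{BCCGNSU,Petrov}.

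In groups of even order, a progression-free set may still contain distinct elements $a,b$ with $2a=2b$, and these have to be accounted for. Splitting $C_8^n$ into cosets of $C_4^n$ gives $r_3(C_8^n)\leqslant(2\kappa_4)^n\approx(7.22)^n$. Petrov and Pohoata \cite[Theorem 1.1]{PP} improved this to
\begin{equation}\label{PPbound}
r_3(C_8^n)\leqslant\left(2\cdot 2^{\Hh_4(\rho_0)}\right)^n\approx(7.0899)^n,
\end{equation}
where $\rho_0$ is defined by a system of two entropy equations, recalled in Section~\ref{remarks}. We know of no later improvement or simplification. Their proof first passes to a subset which is regular with respect to two nested partitions. It then runs a group ring argument twice, in $\F_2[C_2^n]$ and in $\F_2[C_4^n]$, and ends by solving a constrained optimization problem in five variables. We avoid the regularization, the second run and the optimization, and obtain a smaller constant.

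\begin{theorem}\label{main}
For every $x\in(0,1]$, every progression-free set $A\subset C_8^n$ satisfies
$$|A|\leqslant\lambda(x)^n,\qquad\text{where}\quad \lambda(x)^2=2x^{-3}(1+x)(1+x^2)^4.$$
In particular, since $\lambda(2/3)^2=142805/2916<49$, we have
$$r_3(C_8^n)\leqslant 7^n.$$
\end{theorem}

Thus Theorem~\ref{main} contains \eqref{PPbound}. The best choice of $x$ is near $0.692$ and gives $\lambda(x)\approx 6.989$. As in \cite{CLP,PP}, a bound for other abelian groups follows by applying the theorem to a translate of the part of $A$ in each coset of a subgroup.

\begin{corollary}
If a finite abelian group $G$ has a subgroup isomorphic to $C_8^n$, then $r_3(G)\leqslant(7/8)^n|G|$.
\end{corollary}

Most of our tools are known. The splitting of a low degree polynomial into two halves is due to Croot, Lev and Pach, who also used the tensor power trick. Combining this splitting with a polynomial of large support is the idea of Ellenberg and Gijswijt. Our weighted degree is the one used for prime powers in \cite{BCCGNSU,Petrov}, written in binary digits. Testing one function supported on $2A$ against each coset of $2C_8^n$ comes from \cite[Lemma 5.4]{PP}. What we add is the estimate \eqref{two} below, which bounds one dimension in two ways and takes the geometric mean, together with an induction that takes the place of regularization.

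\section{Tensor Power Trick}\label{tensor}

If $a+a'=2b$ and $a\neq a'$, then $b$ differs from both $a$ and $a'$. So $A$ is progression-free exactly when
\begin{equation}\label{free}
a,a',b\in A\ \text{ and }\ a+a'=2b\quad\Longrightarrow\quad a=a'.
\end{equation}
This property passes to subsets and to Cartesian products. It is therefore enough to prove that, for all $n$, progression-free sets $A\subset C_8^n$ satisfy
\begin{equation}\label{weak}
|A|\leqslant(6n+2)\lambda(x)^n.
\end{equation}
Indeed, applying \eqref{weak} to $A^t\subset C_8^{nt}$ gives $|A|\leqslant(6nt+2)^{1/t}\lambda(x)^n$, and we let $t\to\infty$. From now on $x\in(0,1]$ is fixed.

\section{Polynomials of small degree on $C_4^n$}

Write each $y\in C_4^n$ in binary as $y=p+2q$, with $p,q\in\{0,1\}^n$. The $4^n$ monomials
$$p^Iq^J=\prod_{i\in I}p_i\prod_{j\in J}q_j,\qquad I,J\subset\{1,\dots,n\},$$
form a basis of the space of functions $C_4^n\to\F_2$. We define the \emph{degree} of $p^Iq^J$ to be $|I|+2|J|$. A \emph{polynomial of degree at most $d$} is a linear combination of monomials of degree at most $d$.

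Let $M_k$ be the number of monomials of degree at most $k$, so that $M_{-1}=0$ and $M_{3n}=4^n$. Since $x\leqslant 1$,
\begin{equation}\label{count}
M_k\leqslant\sum_{I,J}x^{|I|+2|J|-k}=x^{-k}(1+x)^n(1+x^2)^n.
\end{equation}

\begin{lemma}\label{support}
Let $S\subset C_4^n$ and let $k\in\{0,1,\dots,3n\}$. There is a polynomial of degree at most $3n-k$ which vanishes outside $S$ and has at most $M_{k-1}$ zeros in $S$.
\end{lemma}

\begin{proof}
Replacing $I$ and $J$ by their complements shows that exactly $M_{k-1}$ monomials have degree greater than $3n-k$. Hence the polynomials of degree at most $3n-k$ which vanish outside $S$ form a subspace $V\subset\F_2^S$ with $\dim V\geqslant|S|-M_{k-1}$. Take a basis of $V$ in reduced echelon form. The sum of its elements equals $1$ at each of the $\dim V$ pivot positions.
\end{proof}

\section{Progression-free sets in $C_8^n$}

For $a\in C_8^n$ and $A\subset C_8^n$, let $\bar a\in C_4^n$ and $\bar A\subset C_4^n$ denote the reductions modulo $4$. The following lemma is the only place where the absence of progressions is used.

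\begin{lemma}\label{rank}
Let $A\subset C_8^n$ be progression-free, and let $f$ be a polynomial of degree at most $d$ which vanishes outside $\bar A$. Then
$$\bigl|\{a\in A: f(\bar a)\neq0\}\bigr|\leqslant 2\sqrt{2^n\,x^{-d}\,(1+x^2)^{3n}\,|\bar A|}.$$
\end{lemma}

\begin{proof}
Write the elements of $A$ in binary as $s+2u+4v$, with $s,u,v\in\{0,1\}^n$, and let $A_s$ consist of those with a given $s$. For $a=s+2u+4v$ and $a'=s+2u'+4v'$ in $A_s$, put
$$m(a,a')=s+(u+2v)+(u'+2v')\in C_4^n.$$
If $m(a,a')=\bar b$ for some $b\in A$, then doubling gives $a+a'=2b$ in $C_8^n$, so $a=a'$ by \eqref{free}. Also $m(a,a)=\bar a$. Thus the matrix
$$F_s=\bigl(f(m(a,a'))\bigr)_{a,a'\in A_s}$$
is diagonal with diagonal entries $f(\bar a)$, and the number we have to bound equals $\sum_s\operatorname{rank}F_s$.

By addition with carry, the binary digits of $m(a,a')$, as elements of $\F_2$, are
$$p_i=s_i+u_i+u_i',\qquad q_i=v_i+v_i'+u_iu_i'+s_i(u_i+u_i').$$
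Regard $s$ as a constant, and give degree $1$ to $u_i,u_i'$ and degree $2$ to $v_i,v_i'$. Then $p_i$ has degree at most $1$ and $q_i$ has degree at most $2$. So $f(m(a,a'))$ is a sum of products $u^Iv^J\cdot(u')^{I'}(v')^{J'}$ of degree at most $d$, and in each product one of the two factors has degree at most $d/2$. Let $W_{s,J}$ be the space of functions on $A_s$ spanned by the $u^Iv^J$ with the given $J$ and with $|I|+2|J|\leqslant d/2$. We have just written $F_s$ as the sum of a matrix whose columns lie in $\sum_JW_{s,J}$ and a matrix whose rows lie in $\sum_JW_{s,J}$. Therefore
\begin{equation}\label{split}
\operatorname{rank}F_s\leqslant2\sum_J\dim W_{s,J}.
\end{equation}

We bound $\dim W_{s,J}$ in two ways. First, it is at most the number of sets $I$ with $2|I|+4|J|\leqslant d$, which is at most
$$L_J:=\sum_Ix^{2|I|+4|J|-d}=x^{4|J|-d}(1+x^2)^n.$$
Second, every element of $W_{s,J}$ is the fixed function $v^J$ times a function of $u$, and $u$ takes only $|\bar A_s|$ values on $A_s$. So $\dim W_{s,J}\leqslant|\bar A_s|$. There are $2^n$ values of $s$, and the sets $\bar A_s$ partition $\bar A$. Hence
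\begin{equation}\label{two}
\sum_s\dim W_{s,J}\leqslant\min\{2^nL_J,|\bar A|\}\leqslant\sqrt{2^nL_J|\bar A|}
=x^{2|J|}\sqrt{2^nx^{-d}(1+x^2)^n|\bar A|}.
\end{equation}
The lemma follows from \eqref{split}, \eqref{two} and $\sum_Jx^{2|J|}=(1+x^2)^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show by induction on $k=-1,0,\dots,3n$ that every progression-free $A\subset C_8^n$ with $|\bar A|\leqslant M_k$ satisfies
$$|A|\leqslant2(k+1)\lambda(x)^n.$$
For $k=-1$ the set $A$ is empty. For $k\geqslant0$, let $f$ be the polynomial given by Lemma~\ref{support} for $S=\bar A$, and put $B=\{a\in A:f(\bar a)=0\}$. Then $|\bar B|\leqslant M_{k-1}$, so $|B|\leqslant2k\lambda(x)^n$ by induction. By Lemma~\ref{rank} with $d=3n-k$, and by \eqref{count},
$$|A\setminus B|\leqslant2\sqrt{2^n\,x^{k-3n}(1+x^2)^{3n}\cdot x^{-k}(1+x)^n(1+x^2)^n}=2\lambda(x)^n.$$
This completes the induction. Since $M_{3n}=4^n$, the case $k=3n$ is \eqref{weak}, and the theorem follows by Section~\ref{tensor}.
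\end{proof}

\section{Concluding Remarks}\label{remarks}

\parag{The constant of Petrov and Pohoata.}The constant in \eqref{PPbound} is evaluated numerically in \cite{PP}. For completeness, we check directly from its definition that it exceeds $7$. This plays no role in the proof of Theorem~\ref{main}. Let
$$\Hh_k(\theta)=\log_2\inf_{z>0}z^{-(k-1)\theta}(1+z+\dots+z^{k-1}),$$
so that $\Hh_2$ is the binary entropy function. Let $x_0$ be the point of maximum of the concave function $g(\theta)=\Hh_2(\theta)+\Hh_2(1-2\theta)$ on $[1/4,1/2]$. The numbers $\rho_0\in[1/4,1/2]$ and $\theta_1\in[x_0,1/2]$ are defined in \cite{PP} by
$$\Hh_4(\rho_0)=g(\theta_1),\qquad\Hh_4(1-2\rho_0)=1+\Hh_2(1-2\theta_1).$$
The function $\Hh_4$ is concave and symmetric about $1/2$, so it is nondecreasing on $[0,1/2]$. The factorization $1+z+z^2+z^3=(1+z)(1+z^2)$ gives $\Hh_4((\sigma+2\tau)/3)\geqslant\Hh_2(\sigma)+\Hh_2(\tau)$. To three decimals, the values of $\Hh_2$ at $0.3$, $0.35$, $0.4$ are $0.881$, $0.934$, $0.971$.

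If $\theta_1\leqslant0.35$, then $\Hh_4(\rho_0)=g(\theta_1)\geqslant g(0.35)$, because $g$ decreases on $[x_0,1/2]$. If $\theta_1>0.35$, then
$$\Hh_4(1-2\rho_0)<1+\Hh_2(0.3)<\Hh_2(0.4)+\Hh_2(0.35)\leqslant\Hh_4(11/30),$$
so $\rho_0>19/60$, and $\Hh_4(\rho_0)\geqslant\Hh_4(19/60)\geqslant\Hh_2(0.35)+\Hh_2(0.3)=g(0.35)$. In both cases $\Hh_4(\rho_0)>1.81>\log_2 3.5$. Hence $2\cdot2^{\Hh_4(\rho_0)}>7$, and Theorem~\ref{main} implies \eqref{PPbound} with its exact constant, for every $n$.

\parag{Lower bounds.}Constructions on spheres give $r_3(C_8^n)\gg5^n/\sqrt n$; see Elsholtz and Pach \cite{EP} and \cite[Section 6]{PP}. So the limit of $r_3(C_8^n)^{1/n}$ lies between $5$ and $7$, and it would be interesting to narrow this gap from either side.

\end{document}
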